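\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\cir}[1]{\mbox{\textcircled{\scriptsize #1}}}

\title[Orthogonality of the $m$-symmetric Macdonald polynomials]{A short proof of the orthogonality and norm formula for the $m$-symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Concha and Lapointe proved that the $m$-symmetric Macdonald polynomials are orthogonal for an extension of Macdonald's scalar product, and expressed their squared norms in terms of arms and legs. We give a short proof of this theorem, based on the orthogonal decomposition $R_m=R_{m-1}\oplus x_mR_m$ of the ring of $m$-symmetric functions. The proof needs no reproducing kernel and no evaluation, inclusion or restriction formula, and it does not assume the classical case $m=0$. The inclusion and restriction formulas are recovered as consequences.
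\end{abstract}

\maketitle

\section{Introduction}

Let $R_m$ be the ring of functions of $x_1,x_2,\dots$ that are symmetric in $x_{m+1},x_{m+2},\dots$. Symmetrizing the non-symmetric Macdonald polynomials in these variables produces a basis $\{P_\Lambda\}$ of $R_m$, indexed by pairs $\Lambda=(\pmb a;\lambda)$ made of a composition with $m$ parts and a partition. These are the $m$-symmetric Macdonald polynomials of Lapointe \cite{L}, also studied by Goodberry \cite{G}. Concha and Lapointe \cite{CL} equipped $R_m$ with the scalar product
$$
\langle H_{\pmb a}\,p_\lambda\,,\,H_{\pmb b}\,p_\mu\rangle_m=\delta_{\pmb a\pmb b}\,\delta_{\lambda\mu}\,q^{|\pmb a|}t^{\Inv(\pmb a)}z_\lambda(q,t),
$$
where $H_{\pmb a}$ is a non-symmetric Hall-Littlewood polynomial and $p_\lambda$ is a power sum. Their main theorem states that
\begin{equation}\label{main}
\langle P_\Lambda\,,\,P_\Omega\rangle_m=\delta_{\Lambda\Omega}\;q^{|\pmb a|}t^{\Inv(\pmb a)}\prod_{s\in\Lambda}\frac{1-q^{\tilde a(s)+1}t^{\tilde\ell(s)}}{1-q^{a(s)}t^{\ell(s)+1}} .
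\end{equation}
This result is used for instance in \cite{LP}, and we know of no proof for general $m$ besides the original one. There, orthogonality comes from a reproducing kernel. Showing that the eigenoperators act symmetrically on the kernel requires two identities from the theory of Macdonald polynomials in superspace \cite{BDLM}, and matching the kernel with the scalar product requires an evaluation formula. The norm is then deduced from Macdonald's formula for $m=0$, the restriction formula of \cite{L}, and an inclusion formula with a long proof of its own.

We prove \eqref{main} for every $m$ without any of these ingredients (Theorems~\ref{theoortho} and \ref{theonorm}). The operator $\Phi_m=T_{m-1}\cdots T_1x_1$ is an isometry of $R_m$ up to a scalar, and it gives an orthogonal decomposition (Lemma~\ref{lemdecomp})
$$
R_m=R_{m-1}\oplus\Phi_mR_m .
$$
The first summand has a smaller $m$, and the second is a copy of $R_m$ shifted in degree. Self-adjointness of the eigenoperators thus follows by induction from two explicit base cases, and orthogonality follows. For the norm we intersect the decomposition with a joint eigenspace. In the resulting basis, the Cherednik operator $Y_m$ is diagonal outside of one row and one column. One entry of its resolvent is then a product by Cramer's rule, and its residues are the ratios of norms that we need (Lemma~\ref{lemresolvent}).

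We take as known the basic properties of the non-symmetric Macdonald and Hall-Littlewood polynomials, and the stability and triangularity results of \cite{L} that make $\{P_\Lambda\}$ a basis of $R_m$. They are stated below. No result of \cite{CL} is used.

Several of the ideas have earlier sources. For $m=1$, the operator $Y_1$ is a version of the Lax operator of Nazarov and Sklyanin \cite{NS1,NS2}, who already worked with an entry of its resolvent. The spectral theory of the Lax operator, and its relation to Kerov's transition measure \cite{Ke}, were developed by Mickler and Moll \cite{MM} in the Jack case and by Mickler \cite{Mi1} in the Macdonald case. Geometric analogues of the case $m=1$ of Lemmas~\ref{lemdefect} and \ref{lemdecomp} appear in \cite{Mi2}. Lemma~\ref{lembase} and the case $m=1$ of Lemma~\ref{lemresolvent} should therefore be regarded as essentially known. Stable limits of Cherednik operators are studied in \cite{IW,BW}. Comparing norms along $R_{m-1}\subset R_m$ is the idea of \cite{CL}, and following hook products along the raising recursion goes back to Knop and Sahi \cite{Kn,Sa}. What we add is the induction that reaches every $m$, and the observation that the resolvent determines all the norms starting from $\langle1,1\rangle=1$.

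Section~\ref{sec2} contains three identities for the Cherednik operators, and Section~\ref{sec3} recalls the $m$-symmetric Macdonald polynomials. Orthogonality is proved in Section~\ref{sec4} and the norm formula in Section~\ref{sec5}. Section~\ref{sec6}, which is not needed for \eqref{main}, derives the inclusion and restriction formulas.

\section{Cherednik operators and non-symmetric Macdonald polynomials}\label{sec2}

Let $\F=\mathbb Q(q,t)$. The facts up to \eqref{raise} are standard \cite{BF,Che,Mac2,Mar}, and our conventions are those of \cite[Section~2]{L}. On $\F[x_1,\dots,x_N]$, let $K_{i,i+1}$ exchange $x_i$ and $x_{i+1}$, and let
$$
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(K_{i,i+1}-1),\qquad \bar T_i=T_i^{-1}\qquad(1\le i<N).
$$
These operators satisfy the braid relations, $(T_i-t)(T_i+1)=0$ and $T_ix_iT_i=tx_{i+1}$. Also, $T_i$ commutes with multiplication by any polynomial symmetric in $x_i,x_{i+1}$. Put
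$$
\omega f=f(qx_N,x_1,\dots,x_{N-1}),\qquad U_i=t^{i-N}T_i\cdots T_{N-1}.
$$
The Cherednik operators and their normalized sum are
$$
Y_i=U_i\,\omega\,\bar T_1\cdots\bar T_{i-1}\quad(1\le i\le N),\qquad Z=\sum_{i=1}^N(Y_i-t^{1-i}).
$$
Thus $Y_{i+1}=t\,\bar T_iY_i\bar T_i$. The operator $T_j$ commutes with $Z$, and with $Y_i$ for $i<j$.

The $Y_i$ act triangularly on monomials. Their joint eigenfunctions are the non-symmetric Macdonald polynomials $E_\eta=x^\eta+\text{lower terms}$, for $\eta\in\mathbb Z_{\ge0}^N$:
\begin{equation}\label{eigenE}
Y_iE_\eta=q^{\eta_i}t^{1-r_\eta(i)}E_\eta,\qquad r_\eta(i)=\#\{j:\eta_j>\eta_i\}+\#\{j\le i:\eta_j=\eta_i\}.
\end{equation}
For $1\le m\le N$, let
\begin{equation}\label{defPhi}
\Phi_m=T_{m-1}\cdots T_1\,x_1=t^{m-1}x_m\,\bar T_{m-1}\cdots\bar T_1 .
\end{equation}
The raising formula \cite{BF} reads
\begin{equation}\label{raise}
\Phi_NE_\eta=t^{r_\eta(1)-1}E_{\phi\eta},\qquad\text{where}\quad\phi\eta=(\eta_2,\dots,\eta_N,\eta_1+1).
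\end{equation}

\begin{lemma}\label{lemcomm}
For $1\le m\le N$, we have
$$
Y_i\Phi_m=\Phi_mY_{i+1}\quad(i<m)\qquad\text{and}\qquad Z\Phi_m=\Phi_m\bigl(Z+(q-1)Y_1\bigr).
$$
\end{lemma}

\begin{proof}
We have $r_{\phi\eta}(i)=r_\eta(i+1)$ for $i<N$, and $r_{\phi\eta}(N)=r_\eta(1)$. By \eqref{eigenE} and \eqref{raise}, it follows that $Y_i\Phi_N=\Phi_NY_{i+1}$ for $i<N$ and that $Y_N\Phi_N=q\Phi_NY_1$. This settles the case $m=N$. In general $\Phi_m=\bar T_m\cdots\bar T_{N-1}\Phi_N$, and $\bar T_m\cdots\bar T_{N-1}$ commutes with $Y_1,\dots,Y_{m-1}$ and $Z$.
\end{proof}

\begin{lemma}\label{lemU}
Let $\Pi_i=\prod_{j=i}^N\frac{1-zx_j/t}{1-zx_j}$, with $\Pi_{N+1}=1$. As power series in $z$,
$$
U_i\,\frac1{1-zx_N}=\frac{\Pi_{i+1}}{1-zx_i}=\frac{\Pi_i}{1-zx_i/t}=\frac{\Pi_i-t^{-1}\Pi_{i+1}}{1-t^{-1}} .
$$
\end{lemma}

\begin{proof}
The definition of $T_i$ gives
$$
t^{-1}T_i\,\frac1{1-zx_{i+1}}=\frac1{1-zx_i}\cdot\frac{1-zx_{i+1}/t}{1-zx_{i+1}} .
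$$
Since $U_N=1$ and $U_i=t^{-1}T_iU_{i+1}$, the first equality follows by descending induction on $i$. The other two come from $\Pi_i=\Pi_{i+1}(1-zx_i/t)/(1-zx_i)$.
\end{proof}

\begin{lemma}\label{lemdefect}
Let $1\le m\le N$. If $f$ is symmetric in $x_{m+1},\dots,x_N$, then $(Y_m\Phi_m-qt^{-1}\Phi_mY_1)f$ is symmetric in $x_m,\dots,x_N$.
\end{lemma}

\begin{proof}
The two expressions in \eqref{defPhi} give $Y_m\Phi_m=U_m\,\omega\,x_1=q\,U_mx_N\,\omega$ and $\Phi_mY_1=x_mU_m\,\omega$. The polynomial $\omega f$ is symmetric in $x_m,\dots,x_{N-1}$. It can therefore be written as $\sum_kx_N^kg_k$ with each $g_k$ symmetric in $x_m,\dots,x_N$. Hence
$$
(Y_m\Phi_m-qt^{-1}\Phi_mY_1)f=q\sum_kg_k\,\bigl(U_mx_N^{k+1}-t^{-1}x_mU_mx_N^k\bigr).
$$
By Lemma~\ref{lemU}, the expression in parentheses is the coefficient of $z^{k+1}$ in $\Pi_m$, which is symmetric in $x_m,\dots,x_N$.
\end{proof}

\section{$m$-symmetric functions and $m$-symmetric Macdonald polynomials}\label{sec3}

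The definitions in this section follow \cite{L,CL}. The ring $R_m$ consists of the power series over $\F$ of bounded degree that are symmetric in $x_{m+1},x_{m+2},\dots$. Thus $R_0\subset R_1\subset\cdots$ and $R_m=\F[x_1,\dots,x_m]\otimes R_0$. We write $R_m^d$ for the component of degree $d$.

An $m$-partition is a pair $\Lambda=(\pmb a;\lambda)$, where $\pmb a\in\mathbb Z_{\ge0}^m$ and $\lambda$ is a partition. We put $|\pmb a|=\sum_ia_i$ and $\Inv(\pmb a)=\#\{i<j:a_i<a_j\}$. The diagram of $\Lambda$ has one row of squares for each entry of $\pmb a$ and each part of $\lambda$, in decreasing order of length from the top. The row of $a_i$ is followed by a circle labeled $i$, and its index is denoted $r_\Lambda(i)$. Among rows of equal length, the circled ones come first, in increasing order of labels. Rows without a circle are called symmetric.

Each square $s$ has two arms and two legs.
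\begin{itemize}
\item If $s$ is in a symmetric row, then $a(s)=\tilde a(s)$ is the number of squares to its right, $\ell(s)$ is the number of squares below it, and $\tilde\ell(s)$ is the number of squares and circles below it.
\item If $s$ is in the row of the $i$-circle, then $\tilde a(s)$ is the number of squares to its right, $a(s)=\tilde a(s)+1$, and $\ell(s)=\tilde\ell(s)$ counts the squares below it together with the circles below it whose label is less than $i$.
\end{itemize}

\begin{example}
The diagram of $(1,0,2;3,1)$ is
$$
\begin{array}{ccc}
\square&\square&\square\\
\square&\square&\cir3\\
\square&\cir1&\\
\square&&\\
\cir2&&
\end{array}
$$
Here $(a,\tilde a,\ell,\tilde\ell)$ equals $(1,1,1,2)$ at the square $(1,2)$, and $(2,1,3,3)$ at the square $(2,1)$.
\end{example}

Let $\Lambda^{(i)}$ be the partition obtained by turning the circles $1,\dots,i$ into squares and erasing the others. We write $\Omega\le\Lambda$ if $\Omega^{(i)}\le\Lambda^{(i)}$ in dominance order for $i=0,\dots,m$. The monomial basis of $R_m$ is $m_\Lambda=x^{\pmb a}\,m_\lambda(x_{m+1},x_{m+2},\dots)$.

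For $N\ge m+\ell(\lambda)$, the $m$-symmetric Macdonald polynomial $P_\Lambda(x_1,\dots,x_N)$ is the multiple of
\begin{equation}\label{defP}
\sum_\sigma T_\sigma\,E_{(a_1,\dots,a_m,\lambda_{N-m},\dots,\lambda_1)}
\end{equation}
in which $m_\Lambda$ has coefficient $1$. The sum is over the permutations of $\{m+1,\dots,N\}$, and $T_\sigma$ is the product of the $T_i$ along a reduced word for $\sigma$. For $m\le N<m+\ell(\lambda)$ we put $P_\Lambda(x_1,\dots,x_N)=0$.

\begin{proposition}[{\cite[Section~4]{L}}]\label{propL}
For $N>m$, setting $x_N=0$ in $P_\Lambda(x_1,\dots,x_N)$ gives $P_\Lambda(x_1,\dots,x_{N-1})$. The resulting element $P_\Lambda$ of $R_m$ is $m_\Lambda$ plus a linear combination of the $m_\Omega$ with $\Omega<\Lambda$. In particular, the $P_\Lambda$ form a basis of $R_m$.
\end{proposition}

Since $Y_1,\dots,Y_m$ and $Z$ commute with the $T_\sigma$ in \eqref{defP}, equation \eqref{eigenE} gives
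\begin{equation}\label{eigenP}
Y_iP_\Lambda=q^{a_i}t^{1-r_\Lambda(i)}P_\Lambda\quad(i\le m),\qquad ZP_\Lambda=\sum_{i\ge1}\bigl(q^{\Lambda_i^{(0)}}-1\bigr)t^{1-i}\,P_\Lambda .
\end{equation}
The eigenvalue of $Y_i$ determines $a_i$, and that of $Z$ determines $\Lambda^{(0)}$. Together they determine $\Lambda$.

These eigenvalues do not involve $N$. So \eqref{eigenP} defines operators $Y_1,\dots,Y_m,Z$ on $R_m$ which commute with truncation to $N\ge m$ variables. The operators $T_1,\dots,T_{m-1}$ and $\Phi_m$ also act on $R_m$ and commute with truncation. Consequently, $Y_1,\dots,Y_{m-1},Z$ restrict to the operators of the same name on $R_{m-1}$, Lemma~\ref{lemcomm} holds on $R_m$, and Lemma~\ref{lemdefect} becomes
\begin{equation}\label{defect}
(Y_m\Phi_m-qt^{-1}\Phi_mY_1)\,R_m\subseteq R_{m-1}.
\end{equation}

Finally, the non-symmetric Hall-Littlewood polynomial $H_{\pmb a}$ is the value of $E_{\pmb a}(x_1,\dots,x_m)$ at $q=0$. These polynomials form a basis of $\F[x_1,\dots,x_m]$. They satisfy $H_{(\pmb a,0)}=H_{\pmb a}$, with $H_{\pmb a}=x^{\pmb a}$ when $\pmb a$ is weakly decreasing, and
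\begin{equation}\label{TH}
T_iH_{\pmb a}=H_{s_i\pmb a}\quad\text{if }a_i>a_{i+1},\qquad T_iH_{\pmb a}=tH_{\pmb a}\quad\text{if }a_i=a_{i+1},
\end{equation}
where $s_i$ exchanges $a_i$ and $a_{i+1}$. Setting $N=m$ and $q=0$ in \eqref{raise} gives
\begin{equation}\label{PhiH}
\Phi_mH_{\pmb a}=t^{r_{\pmb a}(1)-1}H_{\phi\pmb a}.
\end{equation}

\section{Orthogonality}\label{sec4}

Let $p_r=x_1^r+x_2^r+\cdots$ and $p_\lambda=\prod_ip_{\lambda_i}$. Let $z_\lambda(q,t)=z_\lambda\prod_i(1-q^{\lambda_i})/(1-t^{\lambda_i})$, where $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$. The scalar product of \cite{CL} is the bilinear form on $R_m$ given by
\begin{equation}\label{scal}
\langle H_{\pmb a}\,p_\lambda\,,\,H_{\pmb b}\,p_\mu\rangle_m=\delta_{\pmb a\pmb b}\,\delta_{\lambda\mu}\,q^{|\pmb a|}t^{\Inv(\pmb a)}z_\lambda(q,t).
\end{equation}
It is symmetric and non-degenerate, and components of different degrees are orthogonal. Appending a zero to $\pmb a$ changes neither $H_{\pmb a}$ nor the right-hand side. So $\langle\cdot,\cdot\rangle_m$ restricts to $\langle\cdot,\cdot\rangle_{m-1}$ on $R_{m-1}$, and we drop the index. We write $\|f\|^2=\langle f,f\rangle$.

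\begin{lemma}\label{lemdecomp}
Let $m\ge1$.
\begin{enumerate}
\item The operators $T_1,\dots,T_{m-1}$ are self-adjoint on $R_m$.
\item We have $\langle\Phi_mf,\Phi_mg\rangle=qt^{m-1}\langle f,g\rangle$ for all $f,g\in R_m$.
\item We have the orthogonal decomposition $R_m=R_{m-1}\oplus\Phi_mR_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators involved commute with multiplication by $p_\lambda$, so it is enough to look at the $H_{\pmb a}$. If $a_i=a_{i+1}$, then $H_{\pmb a}$ is an eigenvector of $T_i$. If $a_i>a_{i+1}$, then $T_iH_{\pmb a}=H_{s_i\pmb a}$ and $T_iH_{s_i\pmb a}=(t-1)H_{s_i\pmb a}+tH_{\pmb a}$. In this case both $\langle T_iH_{\pmb a},H_{s_i\pmb a}\rangle$ and $\langle H_{\pmb a},T_iH_{s_i\pmb a}\rangle$ equal $t\|H_{\pmb a}\|^2$. This proves (1).

In passing from $\pmb a$ to $\phi\pmb a$, the $r_{\pmb a}(1)-1$ inversions involving $a_1$ disappear, and each of the other $m-r_{\pmb a}(1)$ entries creates a new one. Thus
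\begin{equation}\label{invphi}
\Inv(\phi\pmb a)=\Inv(\pmb a)+m+1-2r_{\pmb a}(1),
\end{equation}
and (2) follows from \eqref{PhiH}. Finally, $R_{m-1}$ is spanned by the $H_{\pmb a}p_\lambda$ with $a_m=0$. By \eqref{PhiH}, $\Phi_mR_m$ is spanned by those with $a_m>0$. This proves (3).
\end{proof}

\begin{lemma}\label{lembase}
The operator $Y_1$ is self-adjoint on $R_1$, and $Z$ is self-adjoint on $R_0$.
\end{lemma}

\begin{proof}
Define $A_n\in R_0$ by
$$
\sum_{n\ge0}A_nz^n=\prod_{j\ge1}\frac{1-zx_j}{1-tzx_j}=\exp\sum_{r\ge1}\frac{(t^r-1)p_r}{r}z^r,
$$
and put $A_n=0$ for $n<0$. In $N$ variables, $\Pi_1=\sum_nt^{-n}A_nz^n$. Let $A_n^*$ be the adjoint on $R_0$ of multiplication by $A_n$. By \eqref{scal}, the adjoint of $p_r$ is $r\frac{1-q^r}{1-t^r}\frac{\partial}{\partial p_r}$. Hence $\sum_nA_n^*z^n$ is the substitution $p_r\mapsto p_r+(q^r-1)z^r$. In $N$ variables we also have $\omega p_r=p_r+(q^r-1)x_N^r$, and therefore
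\begin{equation}\label{omegag}
\omega(x_1^kf)=q^k\sum_{n}x_N^n\,A_{n-k}^*f\qquad(f\in R_0).
\end{equation}

Lemma~\ref{lemU} gives $U_1x_N^n=t^{-n}\sum_{j\ge0}x_1^jA_{n-j}$. Applying $U_1$ to \eqref{omegag}, we obtain
$$
Y_1(x_1^kf)=q^k\sum_{n,j\ge0}t^{-n}x_1^j\,A_{n-j}A_{n-k}^*f .
$$
Since $\langle x_1^if,x_1^jg\rangle=\delta_{ij}\,q^j\langle f,g\rangle$ for $f,g\in R_0$, it follows that
$$
\langle Y_1(x_1^kf)\,,\,x_1^jg\rangle=q^{j+k}\sum_{n\ge0}t^{-n}\langle A_{n-k}^*f\,,\,A_{n-j}^*g\rangle .
$$
This is unchanged when $(k,f)$ and $(j,g)$ are exchanged, so $Y_1$ is self-adjoint on $R_1$.

For $f\in R_0$ we have $Y_if=t^{1-i}U_i\,\omega f$ in $N$ variables. By the last expression in Lemma~\ref{lemU}, the sum $\sum_it^{1-i}U_i(1-zx_N)^{-1}$ telescopes to $(\Pi_1-t^{-N})/(1-t^{-1})$, whose constant term in $z$ is $\sum_it^{1-i}$. With \eqref{omegag} for $k=0$, this gives
$$
(1-t^{-1})\,Zf=\sum_{n\ge1}t^{-n}A_nA_n^*f .
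$$
Each $A_nA_n^*$ is self-adjoint, and so is $Z$.
\end{proof}

\begin{theorem}\label{theoortho}
The operators $Y_1,\dots,Y_m$ and $Z$ are self-adjoint on $R_m$. Consequently, $\langle P_\Lambda,P_\Omega\rangle=0$ for $\Lambda\ne\Omega$.
\end{theorem}

\begin{proof}
We prove self-adjointness on $R_m^d$ by induction on $m+d$. The case $m=0$ is in Lemma~\ref{lembase}. For $m\ge1$ we have the orthogonal decomposition
$$
R_m^d=R_{m-1}^d\oplus\Phi_mR_m^{d-1},\qquad\text{with }R_m^{-1}=0 .
$$
The operator $Z$ preserves the first summand and is self-adjoint there by induction. By Lemma~\ref{lemcomm}, it preserves the second summand, where $\Phi_m$ identifies it with the operator $Z+(q-1)Y_1$ on $R_m^{d-1}$. The latter is self-adjoint by induction, and $\Phi_m$ only rescales the scalar product. So $Z$ is self-adjoint on $R_m^d$.

If $m\ge2$, the same argument applies to $Y_1$, because $Y_1\Phi_m=\Phi_mY_2$. If $m=1$, then $Y_1$ is self-adjoint by Lemma~\ref{lembase}. The operators $Y_2,\dots,Y_m$ are then self-adjoint by $Y_{i+1}=t\,\bar T_iY_i\bar T_i$ and Lemma~\ref{lemdecomp}(1).

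Orthogonality follows because the eigenvalues \eqref{eigenP} determine $\Lambda$.
\end{proof}

\section{The squared norm}\label{sec5}

Denote by $\mathcal N_\Lambda$ the expected value of $\|P_\Lambda\|^2$:
$$
\mathcal N_\Lambda=q^{|\pmb a|}t^{\Inv(\pmb a)}\prod_{s\in\Lambda}\frac{1-q^{\tilde a(s)+1}t^{\tilde\ell(s)}}{1-q^{a(s)}t^{\ell(s)+1}},
$$
where $s$ runs over the squares of the diagram. We will check that $\|P_\Lambda\|^2$ and $\mathcal N_\Lambda$ obey the same two recursions. Since the scalar product is non-degenerate, no vector of an orthogonal basis has squared norm zero.

Fix $m\ge1$ and an $(m-1)$-partition $\Gamma=(\pmb a;\gamma)$, and let $C$ be the set of distinct positive parts of $\gamma$. Write $\gamma\setminus k$ for $\gamma$ with one part $k$ removed, with $\gamma\setminus0=\gamma$. Define the $m$-partitions
$$
\Lambda_k=(\pmb a,k;\gamma\setminus k)\quad(k\in C\cup\{0\}),\qquad\Omega_k=(k-1,\pmb a;\gamma\setminus k)\quad(k\in C).
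$$
Let $h_j$ be the number of squares in column $j$ of $\Gamma$, and let $n_j$ be the number of entries of $\pmb a$ equal to $j$. For $j\ge1$, the symmetric rows of length $j$ are the rows $i$ with $h_{j+1}+n_j<i\le h_j$. We put
$$
u_j=q^jt^{-h_{j+1}-n_j}\quad(j\ge0),\qquad v_j=q^jt^{-h_j}\quad(j\ge1),
$$
so that $u_j=v_j$ for every $j\ge1$ not in $C$.

The diagram of $\Lambda_k$ is that of $\Gamma$ with an $m$-circle added in row $h_{k+1}+n_k+1$. The diagram of $\Omega_k$ is that of $\Gamma$ with all labels raised by one and the square $(h_k,k)$ turned into a $1$-circle. Hence
\begin{equation}\label{uv}
Y_mP_{\Lambda_k}=u_kP_{\Lambda_k}\qquad\text{and}\qquad qt^{-1}Y_1P_{\Omega_k}=v_kP_{\Omega_k}.
\end{equation}

Let $V\subset R_m$ be the joint eigenspace of $Y_1,\dots,Y_{m-1},Z$ that contains $P_\Gamma$. By \eqref{eigenP}, the $P_{\Lambda_k}$ form a basis of $V$, and $V\cap R_{m-1}=\F P_\Gamma$. In particular we can write
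\begin{equation}\label{beta}
P_\Gamma=\sum_{k\in C\cup\{0\}}\beta_kP_{\Lambda_k}.
\end{equation}

\begin{lemma}\label{lemresolvent}
The vector $P_\Gamma$ and the vectors $\Phi_mP_{\Omega_k}$, $k\in C$, form an orthogonal basis of $V$. Moreover, for $k\in C\cup\{0\}$,
\begin{equation}\label{residue}
\beta_k^2\,\frac{\|P_{\Lambda_k}\|^2}{\|P_\Gamma\|^2}=\kappa_k\prod_{j>k}\frac{u_k-v_j}{u_k-u_j},\qquad\text{where}\quad\kappa_k=\prod_{j=1}^k\frac{u_k-v_j}{u_k-u_{j-1}} .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue of $Y_{i+1}$ on $P_{\Omega_k}$ is that of $Y_i$ on $P_\Gamma$. Since $\Omega_k$ has lost the square $(h_k,k)$, the eigenvalue of $Z+(q-1)Y_1$ on $P_{\Omega_k}$ is that of $Z$ on $P_\Gamma$. So $\Phi_mP_{\Omega_k}\in V$ by Lemma~\ref{lemcomm}. By Lemma~\ref{lemdecomp} and Theorem~\ref{theoortho}, the listed vectors are orthogonal with non-zero squared norms. There are $|C|+1=\dim V$ of them, so they form a basis.

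By \eqref{defect} and \eqref{uv},
$$
(Y_m-v_k)\,\Phi_mP_{\Omega_k}\in V\cap R_{m-1}=\F P_\Gamma .
$$
Consider the matrix of $Y_m$ in our basis. Deleting the row and the column of $P_\Gamma$ leaves the diagonal matrix with entries $v_k$. The eigenvalues of the whole matrix are the $u_k$, again by \eqref{uv}. By orthogonality and Cramer's rule,
$$
\frac{\langle(z-Y_m)^{-1}P_\Gamma\,,\,P_\Gamma\rangle}{\|P_\Gamma\|^2}=\frac{\prod_{k\in C}(z-v_k)}{\prod_{k\in C\cup\{0\}}(z-u_k)}=\frac1{z-u_0}\prod_{j\ge1}\frac{z-v_j}{z-u_j}.
$$
By \eqref{beta}, the numerator on the left is $\sum_k\beta_k^2\|P_{\Lambda_k}\|^2/(z-u_k)$. The $u_k$ are distinct, and taking residues at $z=u_k$ gives \eqref{residue}.
\end{proof}

The factors of $\kappa_k$ correspond one by one to the squares in the row of the $m$-circle. To state this, let ${\rm col}_k$ be the set of squares of $\Lambda_k$ that lie above the $m$-circle and in a symmetric row, and put
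\begin{equation}\label{psi}
\psi_k=\prod_{s\in{\rm col}_k}\frac{1-q^{a_\Gamma(s)+1}t^{\tilde\ell_\Gamma(s)}}{1-q^{a_\Gamma(s)+1}t^{\tilde\ell_\Gamma(s)+1}} .
\end{equation}

\begin{lemma}\label{lemrow}
For $k\in C\cup\{0\}$, we have $\mathcal N_{\Lambda_k}/\mathcal N_\Gamma=\kappa_k/\psi_k$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_k$, and let $\rho$ be the row of its $m$-circle, so that $u_k=q^kt^{1-\rho}$. Recall that $m$ is the largest label. Adding the circle therefore does not change $\tilde a$, and it changes $\tilde\ell$ only on ${\rm col}_k$, where it adds one. So the numerators in $\mathcal N_\Lambda/\mathcal N_\Gamma$ contribute $1/\psi_k$.

The values $a$ and $\ell$ change only in row $\rho$. At $s=(\rho,j)$ they go from $k-j$ and $h_j-\rho$ to $k-j+1$ and $h_j+n_{j-1}-\rho$. In other words,
$$
q^{a_\Gamma(s)}t^{\ell_\Gamma(s)+1}=\frac{u_k}{v_j}\qquad\text{and}\qquad q^{a_\Lambda(s)}t^{\ell_\Lambda(s)+1}=\frac{u_k}{u_{j-1}} .
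$$
Finally, the monomial in front is multiplied by $q^kt^{n_0+\dots+n_{k-1}}=\prod_{j=1}^kv_j/u_{j-1}$. The denominators and the monomial together contribute
$$
\prod_{j=1}^k\frac{v_j\,(1-u_k/v_j)}{u_{j-1}\,(1-u_k/u_{j-1})}=\kappa_k .\qedhere
$$
\end{proof}

\begin{theorem}\label{theonorm}
For every $m$-partition $\Lambda$, we have $\|P_\Lambda\|^2=\mathcal N_\Lambda$.
\end{theorem}

\begin{proof}
Let $\theta(\Lambda)=\|P_\Lambda\|^2/\mathcal N_\Lambda$. We claim that
\begin{align}
\theta(\pmb a;\gamma)&=\theta(\pmb a,\gamma_1;\gamma_2,\gamma_3,\dots),\label{recA}\\
\theta(\pmb a,b;\emptyset)&=\theta(b-1,\pmb a;\emptyset)\qquad(b\ge1),\label{recB}
\end{align}
where $\gamma_1=0$ if $\gamma=\emptyset$. These relations imply the theorem. Indeed, repeated use of \eqref{recA} empties the partition. After that, a last entry equal to zero is deleted by \eqref{recA}, and a positive one is lowered by \eqref{recB}. Either step decreases the sum of the degree and the number of entries. We end at the empty $0$-partition, for which $P_\Lambda=1$ and $\theta=1$.

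To prove \eqref{recA}, let $\Gamma=(\pmb a;\gamma)$ and $b=\gamma_1$. By Proposition~\ref{propL}, the monomial $x^{\pmb a}x_m^{\gamma_1}x_{m+1}^{\gamma_2}\cdots$ has coefficient $1$ in both $P_\Gamma$ and $P_{\Lambda_b}$. It does not occur in $P_{\Lambda_k}$ for $k<b$, because $\Lambda_k^{(m)}<\Lambda_b^{(m)}$. Hence $\beta_b=1$. As $\Gamma$ has no symmetric row longer than $b$, we have $u_j=v_j$ for $j>b$, and ${\rm col}_b$ is empty. Lemmas~\ref{lemresolvent} and \ref{lemrow} thus give
\begin{equation}\label{top}
\frac{\|P_{\Lambda_b}\|^2}{\|P_\Gamma\|^2}=\kappa_b=\frac{\mathcal N_{\Lambda_b}}{\mathcal N_\Gamma},
\end{equation}
which is \eqref{recA}.

To prove \eqref{recB}, take $\gamma=(b)$. Write $\Lambda=\Lambda_b=(\pmb a,b;\emptyset)$ and $\Omega=\Omega_b=(b-1,\pmb a;\emptyset)$, and let $\rho=h_b=r_\Lambda(m)=r_\Omega(1)$. The plane $V$ has the two orthogonal bases $\{P_\Lambda,P_{\Lambda_0}\}$ and $\{P_\Gamma,G\}$, where $G=t^{1-\rho}\Phi_mP_\Omega$. In $m$ variables, $P_{\Lambda_0}$ vanishes, while $P_\Lambda$ and $G$ both become $E_{(\pmb a,b)}$, by \eqref{defP} and \eqref{raise}. So $P_\Lambda$ has coefficient $1$ in $G$, as it does in $P_\Gamma$. Therefore $\langle P_\Lambda,P_\Gamma\rangle=\langle P_\Lambda,G\rangle=\|P_\Lambda\|^2$. Computing $\|P_\Lambda\|^2$ in the basis $\{P_\Gamma,G\}$ then yields
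$$
\frac1{\|P_\Lambda\|^2}=\frac1{\|P_\Gamma\|^2}+\frac1{\|G\|^2}.
$$
By \eqref{top}, this says that $\|P_\Lambda\|^2=(1-\kappa_b)\|G\|^2$. Here $\kappa_b=(u_b-v_b)/(u_b-u_0)$, with $u_0=t^{-m}$, $u_b=q^bt^{1-\rho}$ and $v_b=q^bt^{-\rho}$. Using Lemma~\ref{lemdecomp}(2), we get
\begin{equation}\label{rot}
\frac{\|P_\Lambda\|^2}{\|P_\Omega\|^2}=qt^{m+1-2\rho}\;\frac{1-q^bt^{m-\rho}}{1-q^bt^{m-\rho+1}} .
\end{equation}

It remains to see that \eqref{rot} equals $\mathcal N_\Lambda/\mathcal N_\Omega$. The monomials agree by \eqref{invphi}. All rows of $\Lambda$ and $\Omega$ are circled, so each square contributes $(1-q^{a(s)}t^{\ell(s)})/(1-q^{a(s)}t^{\ell(s)+1})$. Outside of row $\rho$ the contributions are the same. Indeed, the $m$-circle of $\Lambda$ counts in no leg, and the $1$-circle of $\Omega$ counts in the same legs as the square that it replaces. In row $\rho$, for $2\le j\le b$, the square $(\rho,j)$ of $\Lambda$ and the square $(\rho,j-1)$ of $\Omega$ both have $a(s)=b-j+1$. For both, $\ell(s)$ is the number of rows below row $\rho$ whose length is at least $j-1$. This leaves the square $(\rho,1)$ of $\Lambda$, where $a(s)=b$ and $\ell(s)=m-\rho$. It contributes the fraction in \eqref{rot}, and \eqref{recB} is proved.
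\end{proof}

Theorems~\ref{theoortho} and \ref{theonorm} together are the statement \eqref{main}.

\begin{example}
Let $m=2$ and $\Gamma=(0;1)$, so that $P_\Gamma=p_1-x_1$ and $G=x_2=H_{(0,1)}$. From \eqref{scal} we read $\|P_\Gamma\|^2=(1-qt)/(1-t)$ and $\|G\|^2=qt$. Hence
$$
\|P_{(0,1;\emptyset)}\|^2=\left(\frac{1-t}{1-qt}+\frac1{qt}\right)^{-1}=qt\,\frac{1-qt}{1-qt^2}=\mathcal N_{(0,1;\emptyset)}.
$$
\end{example}

\section{Inclusion and restriction}\label{sec6}

We keep the notation of Section~\ref{sec5}. The inclusion formula, from which the norm is deduced in \cite{CL}, can now be deduced from the norm.

\begin{corollary}\label{coroinclusion}
For every $(m-1)$-partition $\Gamma$, we have
$$
P_\Gamma=\sum_{k\in C\cup\{0\}}\psi_k\,P_{\Lambda_k},
$$
with $\psi_k$ given by \eqref{psi}.
\end{corollary}

\begin{proof}
Let $\rho$ be the row of the $m$-circle of $\Lambda_k$. The squares of ${\rm col}_k$ in rows of length $j>k$ are the $s=(i,k+1)$ with $h_{j+1}+n_j<i\le h_j$. They have $a_\Gamma(s)+1=j-k$ and $\tilde\ell_\Gamma(s)=\rho-1-i$. Their contribution to $\psi_k$ telescopes to
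$$
\frac{1-q^{j-k}t^{\rho-1-h_j}}{1-q^{j-k}t^{\rho-1-h_{j+1}-n_j}}=\frac{u_k-v_j}{u_k-u_j}.
$$
The right-hand side of \eqref{residue} is thus $\kappa_k\psi_k$. Its left-hand side is $\beta_k^2\kappa_k/\psi_k$ by Theorem~\ref{theonorm} and Lemma~\ref{lemrow}. Hence $\beta_k=\pm\psi_k$.

The sign can be read at $t=1$, where $\psi_k=1$. There $T_i$ becomes $K_{i,i+1}$, and $Y_i$ becomes the shift $x_i\mapsto qx_i$. The joint eigenvalues in \eqref{eigenE} remain distinct, so by triangularity $E_\eta$ is regular at $t=1$ and specializes to $x^\eta$. By \eqref{defP}, each $P_\Lambda$ then specializes to $m_\Lambda$. Since $m_\Gamma=\sum_km_{\Lambda_k}$, all the signs are positive.
\end{proof}

\begin{remark}
The restriction $r:R_m\to R_{m-1}$ sets $x_m=0$ and renames $x_{i+1}$ as $x_i$ for $i\ge m$. It fixes $R_{m-1}$, and it kills $\Phi_mR_m$ by \eqref{defPhi}. It is therefore the orthogonal projection onto $R_{m-1}$. Lemma~\ref{lemresolvent} and Corollary~\ref{coroinclusion} then give
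$$
r(P_{\Lambda_k})=\psi_k\,\frac{\|P_{\Lambda_k}\|^2}{\|P_\Gamma\|^2}\,P_\Gamma=\kappa_kP_\Gamma ,
$$
which is the restriction formula of \cite{L}.
\end{remark}

\end{document}
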